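\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{result}[definition]{Result}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\OM}{\Omega}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\apprh}{\mathscr{A}_{\alpha,N}}

\begin{document}

\title[The Bergman metric near a point of infinite type]{A short proof of the growth
estimates for the Bergman metric near a point of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bharali's two-sided estimates for the Bergman kernel and
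metric of radial model domains in $\C^2$ near a point of infinite type. One explicit
embedding into the bidisc replaces both the localisation theorem and the integral
estimates of the earlier proofs. It also shows that the lower bound for the kernel holds
on the whole domain, with the best constant and without a doubling condition.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Let $F$ be a $\mathcal{C}^\infty$-smooth subharmonic function on $\C$ that vanishes to
infinite order at $0$. The pseudoconvex domain
\[
  \OM_F\,:=\,\{(z,w)\in\C^2:\im w>F(z)\}
\]
is a standard model for a boundary point of infinite type. We assume throughout that
\begin{itemize}[leftmargin=22pt]
  \item $F$ is radial, say $F(z)=f(|z|)$; and
  \item there is no neighbourhood of $(0,0)$ in which $\partial\OM_F$ is Levi-flat.
  Equivalently, $\triangle F$ does not vanish identically on any disc centred at $0$.
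\end{itemize}
Write $K_F$ for the Bergman kernel of $\OM_F$ on the diagonal, and $ds^2_F(p;\xi)$ for
the squared Bergman length of $\xi=(\xi_1,\xi_2)\in\C^2$ at $p\in\OM_F$.
Bharali \cite{Bh20} determined the order of growth of both quantities in the approach
regions
\[
  \apprh\,:=\,\big\{(z,w)\in\OM_F:\sqrt{|z|^2+|\re w|^2}<\alpha(\im w)^{1/N}\big\},
  \qquad \alpha>0,\ N\in\mathbb{Z}_+.
\]
His hypothesis concerns the function given by $\Lambda_f(0):=0$ and
$\Lambda_f(x):=-1/\log f(x)$ when $0<f(x)<1$.

\begin{definition}\label{D:doubling}
We call $\Lambda_f$ \emph{doubling, with constant $\sigma>1$}, if for some
$R\in(0,f^{-1}(1))$ we have $2\Lambda_f(x)\leq\Lambda_f(\sigma x)$ for all
$x\in[0,R/\sigma]$.
\end{definition}

The next two theorems are the main results of \cite{Bh20}, with the constants made
explicit and with part~$(c)$ strengthened.

\begin{theorem}\label{T:kernel}
Let $F$ be as above, and write $t=\im w$.
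\begin{enumerate}[leftmargin=25pt]
  \item[$(a)$] The function $f$ increases strictly on $[0,\infty)$, from $0$ to $+\infty$.
  \item[$(b)$] Suppose $\Lambda_f$ is doubling, with constant $\sigma$. For every
  $\alpha>0$ and $N\in\mathbb{Z}_+$ there is a $\tau(\alpha,N)>0$ such that
  \begin{equation}\label{E:kernel}
    \frac{1}{4\pi^2}\,\leq\,t^2\,f^{-1}(t)^2\,K_F(z,w)\,\leq\,\frac{16\sigma^2}{\pi^2}
  \end{equation}
  whenever $(z,w)\in\apprh$ and $t<\tau(\alpha,N)$.
  \item[$(c)$] The lower bound in \eqref{E:kernel} holds at every point of $\OM_F$,
  whether or not $\Lambda_f$ is doubling.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T:metric}
Under the hypotheses of Theorem~\ref{T:kernel}$(b)$, and at the same points $(z,w)$,
every $\xi\in\C^2$ satisfies
\begin{equation}\label{E:metric}
  \frac{1}{192\sigma^2}\left(\frac{|\xi_1|^2}{f^{-1}(t)^2}+\frac{|\xi_2|^2}{t^2}\right)
  \leq\,ds^2_F(z,w;\xi)\,\leq\,
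  512\sigma^4\left(\frac{|\xi_1|^2}{f^{-1}(t)^2}+\frac{|\xi_2|^2}{t^2}\right).
\end{equation}
\end{theorem}

In fact, we prove \eqref{E:kernel} and \eqref{E:metric} at every point of $\OM_F$ where
\begin{equation}\label{E:good}
  f(\rho/\sigma)\leq t/2 \quad\text{and}\quad |z|\leq\rho/(2\sigma),
  \qquad\text{with } \rho:=f^{-1}(t).
\end{equation}
Doubling and infinite-order vanishing serve only to check \eqref{E:good}.

The main difficulty in \cite{Bh20}, which extends \cite{Bh10}, is the bound for $K_F$
from below and its analogue for first derivatives. There, one passes to a bounded piece
of $\OM_F$ by a localisation theorem of Chen--Kamimoto--Ohsawa \cite{CKO}. One then
estimates the $L^2$ norms of several test functions, splitting a radial integral at
$f^{-1}(t)$ and $f^{-1}(\sqrt{t})$. Jaiswal \cite{Ja23b} extended the estimates to
bounded generalised decoupled domains in $\C^n$, again using localisation and this
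splitting. Under more restrictive hypotheses on $f$, exact boundary limits have been
obtained by scaling: see Kim--Lee \cite{KL}, Jaiswal \cite{Ja23a, Ja26} and Shimogai
\cite{Sh}. These authors also treat domains that are only locally of model form, which
we do not consider.

Our proof rests on the convexity of $f(x)$ as a function of $\log x$. Each tangent line
to this convex function gives an injective holomorphic map of the whole of $\OM_F$ into
the unit bidisc. So $\OM_F$ lies between two bidiscs of comparable size, one of them
written in other coordinates. Both theorems then follow from monotonicity, with no
localisation, no scaling limit and no integral to estimate.

Section~\ref{S:examples} contains two examples, on which the proofs do not depend.
Section~\ref{S:prelim} recalls the classical facts that we use and says where the ideas
come from. The two bidiscs are constructed in Section~\ref{S:lemmas}, and the theorems
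are deduced in Sections~\ref{S:proof_kernel} and~\ref{S:proof_metric}.

\section{Examples}\label{S:examples}

We specify $f$ only near $0$. In each case $xf'(x)$ is increasing for small $x$, and any
smooth non-decreasing continuation of $xf'(x)$ gives a subharmonic $F$ on $\C$.

\begin{example}
\emph{The constant $1/(4\pi^2)$ is best possible.}
Take $f(x)=e^{-1/x^a}$ with $a>0$, or $f(x)=\exp(-e^{1/x})$; these are the examples of
\cite{Bh20}. Fix $\theta\in(0,1)$ and put $\rho=f^{-1}(t)$. Then $f(\theta\rho)/t\to0$
as $t\to0^+$. Since $\OM_F$ contains $\{|z|<\theta\rho\}\times\{\im w>f(\theta\rho)\}$,
\[
  K_F(0,it)\,\leq\,\frac{1}{\pi\theta^2\rho^2}\cdot\frac{1}{4\pi(t-f(\theta\rho))^2}.
\]
Let $t\to0^+$ and then $\theta\to1$. With Theorem~\ref{T:kernel}$(c)$, this gives
$t^2\rho^2K_F(0,it)\to1/(4\pi^2)$, in agreement with the limit found in
\cite{Ja23a, Ja26} for exponentially flat domains.
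\end{example}

\begin{example}
\emph{The estimates can hold without doubling.}
The function $f(x)=e^{-(\log x)^2}$ vanishes to infinite order at $0$, but
$\Lambda_f(x)=(\log x)^{-2}$ is not doubling. However, $f(x/2)/f(x)\to0$ as $x\to0^+$.
So the first inequality in \eqref{E:good} holds with $\sigma=2$ for small $t$. The
second holds in $\apprh$ for small $t$, by the proof of Lemma~\ref{L:inner}. Hence
\eqref{E:kernel} and \eqref{E:metric} are valid there.
\end{example}

\section{Preliminaries}\label{S:prelim}

\subsection{Notation}
We write $D(c,r)$ for the open disc with centre $c$ and radius $r$, and $\D:=D(0,1)$.
The Euclidean norm on $\C^2$ is $\|\cdot\|$, and $A^2(\OM)$ is the space of
square-integrable holomorphic functions on a domain $\OM\subset\C^2$.

\subsection{Two monotone quantities}
With $\varphi$ ranging over the unit ball of $A^2(\OM)$, put
\[
  K_\OM(p):=\sup|\varphi(p)|^2,\qquad
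  M_\OM(p;\xi):=\sup\{|\varphi'(p)\xi|^2:\varphi(p)=0\}.
\]
We abbreviate $M_{\OM_F}$ to $M_F$. The following is classical; see \cite{Be} or
\cite[Chapter~12]{JP}.

\begin{result}\label{R:BF}
Let $\OM\subset\C^2$ be a domain, bounded or not. Then $K_\OM$ is its Bergman kernel on
the diagonal, and $ds^2_\OM(p;\xi)=M_\OM(p;\xi)/K_\OM(p)$ wherever $K_\OM(p)>0$.
\end{result}

To see this, compute the kernel and the Levi form of its logarithm in an orthonormal
basis of $A^2(\OM)$ in which at most one element is non-zero at $p$.

If $\Phi:\OM\to\OM'$ is an injective holomorphic map between domains in $\C^2$, then
$\varphi\mapsto(\varphi\circ\Phi)\det\Phi'$ does not increase $L^2$ norms. Hence
\begin{equation}\label{E:mono}
\begin{aligned}
  K_\OM(p)\,&\geq\,|\det\Phi'(p)|^2\,K_{\OM'}(\Phi(p)),\\
  M_\OM(p;\xi)\,&\geq\,|\det\Phi'(p)|^2\,M_{\OM'}\big(\Phi(p);\Phi'(p)\xi\big).
\end{aligned}
\end{equation}
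In particular, $K$ and $M$ can only decrease when the domain is enlarged.

The formula $K_{\D^2}(q)=\pi^{-2}(1-|q_1|^2)^{-2}(1-|q_2|^2)^{-2}$ gives
\begin{equation}\label{E:unit}
  K_{\D^2}(q)\geq\pi^{-2},\qquad M_{\D^2}(q;\eta)\geq2\pi^{-2}\|\eta\|^2
  \qquad\forall q\in\D^2,\ \eta\in\C^2,
\end{equation}
with equality at $q=0$. By rescaling, a bidisc $P$ with centre $p$ and radii $a,b$ has
\begin{equation}\label{E:centre}
  K_P(p)=\frac{1}{\pi^2a^2b^2},\qquad
  M_P(p;\xi)=2K_P(p)\left(\frac{|\xi_1|^2}{a^2}+\frac{|\xi_2|^2}{b^2}\right).
\end{equation}

\subsection{Relation to earlier arguments}
The inscribed bidisc of Lemma~\ref{L:inner}, and its use together with
Result~\ref{R:BF}, follow \cite{Bh20}. Trapping a domain between two product domains is
the method of Nikolov--Pflug \cite{NP} for convex domains and of
Nikolov--Pflug--Zwonek \cite{NPZ} for $\C$-convex ones. Neither kind of convexity is
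assumed here. In its place we adapt a standard device from the theory of pseudoconvex
Reinhardt domains (see, e.g., \cite{JP08, Zw}): supporting lines of the logarithmic image
give bounded monomials. Indeed, $(z,w)\mapsto(z,u)=(z,e^{iw})$ makes $\OM_F$ a covering
of a Reinhardt domain, and the first component of the map in Lemma~\ref{L:outer} is a
multiple of $zu^{1/m}$, which is single-valued on $\OM_F$. What this note adds is the
observation that this function and a Cayley transform embed $\OM_F$ in the bidisc at
the right scale.

\section{Technical lemmas}\label{S:lemmas}

The first lemma is the classical convexity property of radial subharmonic functions.

\begin{lemma}\label{L:tangent}
We have $f'>0$ on $(0,\infty)$, and
\begin{equation}\label{E:tangent}
  f(x)\,\geq\,f(\rho)+\rho f'(\rho)\log(x/\rho)\qquad\forall x,\rho>0.
\end{equation}
In particular, $f$ increases strictly from $0$ to $+\infty$.
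\end{lemma}

\begin{proof}
In polar coordinates, $(xf'(x))'=x\,\triangle F(x)$. So
$xf'(x)=\int_0^xs\,\triangle F(s)\,ds$ is non-decreasing. It is positive for $x>0$,
because $\triangle F\not\equiv0$ on $D(0,x)$. The derivative of
$f(x)-\rho f'(\rho)\log x$ is therefore $\leq0$ for $x<\rho$ and $\geq0$ for $x>\rho$.
Thus this function is smallest at $x=\rho$, which is \eqref{E:tangent}. Letting
$x\to\infty$ in \eqref{E:tangent} shows that $f$ is unbounded.
\end{proof}

From now on, we attach to a point $p=(z,w)\in\OM_F$ the positive numbers
\[
  t:=\im w,\qquad \rho:=f^{-1}(t),\qquad m:=\rho f'(\rho).
\]

\begin{lemma}\label{L:outer}
For every $p\in\OM_F$, the map
\[
  \Phi(\zeta,\omega)\,:=\,\left(\frac{\zeta}{\rho}\,e^{i(\omega-w)/m},\
  \frac{\omega-w}{\omega-\overline{w}}\right)
\]
sends $\OM_F$ holomorphically and injectively into $\D^2$. Moreover,
\begin{equation}\label{E:deriv}
  \Phi'(p)\xi=\left(\frac{\xi_1}{\rho}+\frac{iz\xi_2}{m\rho},\ \frac{\xi_2}{2it}\right),
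  \qquad |\det\Phi'(p)|=\frac{1}{2t\rho}.
\end{equation}
\end{lemma}

\begin{proof}
Let $(\zeta,\omega)\in\OM_F$. Since $\im\omega>0$, the second component lies in $\D$.
If $\zeta\neq0$, then \eqref{E:tangent} gives
\[
  \im\omega\,>\,f(|\zeta|)\,\geq\,t+m\log(|\zeta|/\rho).
\]
This says that $(|\zeta|/\rho)\,e^{-(\im\omega-t)/m}<1$, so the first component lies in
$\D$ too, as it clearly does when $\zeta=0$. The second component determines $\omega$,
and then the first determines $\zeta$. Differentiating at $p$ gives \eqref{E:deriv}.
\end{proof}

\begin{lemma}\label{L:inner}
Suppose $\Lambda_f$ is doubling, with constant $\sigma$. For all $\alpha$ and $N$ there
is a $\tau(\alpha,N)>0$ such that every $p\in\apprh$ with $t<\tau(\alpha,N)$ satisfies
\eqref{E:good}. At any point $p$ that satisfies \eqref{E:good},
\[
  P\,:=\,D\big(z,\rho/(2\sigma)\big)\times D(w,t/2)\,\subset\,\OM_F.
\]
\end{lemma}

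\begin{proof}
If $t\leq\min\{f(R),1/2\}$, the doubling inequality at $x=\rho/\sigma$ reads
$f(\rho/\sigma)\leq t^2$, and $t^2\leq t/2$. Since $f(x)=o(x^N)$, we also have
$f(2\sigma\alpha t^{1/N})\leq t$ for all small $t$. For such $t$, a point of $\apprh$
has $|z|<\alpha t^{1/N}\leq\rho/(2\sigma)$. This proves \eqref{E:good}. Finally, if
\eqref{E:good} holds and $(\zeta,\omega)\in P$, then
$f(|\zeta|)<f(\rho/\sigma)\leq t/2<\im\omega$.
\end{proof}

\section{The proof of Theorem~\ref{T:kernel}}\label{S:proof_kernel}

Part~$(a)$ is contained in Lemma~\ref{L:tangent}. For any $p\in\OM_F$, apply
\eqref{E:mono} and \eqref{E:unit} to the map of Lemma~\ref{L:outer}:
\begin{equation}\label{E:Klow}
  K_F(p)\,\geq\,\kappa\,:=\,\frac{1}{4\pi^2t^2\rho^2}.
\end{equation}
This is part~$(c)$. If $p$ satisfies \eqref{E:good}, then $P\subset\OM_F$ and
\eqref{E:centre} give
\begin{equation}\label{E:Kup}
  K_F(p)\,\leq\,K_P(p)\,=\,\frac{16\sigma^2}{\pi^2t^2\rho^2}\,=\,64\sigma^2\kappa.
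\end{equation}
By Lemma~\ref{L:inner}, part~$(b)$ follows. \hfill$\Box$

\section{The proof of Theorem~\ref{T:metric}}\label{S:proof_metric}

By Lemma~\ref{L:inner}, it suffices to consider a point $p$ that satisfies
\eqref{E:good}. Put
\[
  Q:=|\xi_1|^2/\rho^2+|\xi_2|^2/t^2,\qquad \eta:=\Phi'(p)\xi.
\]
The same two comparisons, applied to $M$ in place of $K$, give
\[
  2\kappa\|\eta\|^2\,\leq\,M_F(p;\xi)\,\leq\,M_P(p;\xi)\,\leq\,512\sigma^4\kappa\,Q.
\]
Dividing by $K_F(p)$, and using Result~\ref{R:BF}, \eqref{E:Klow} and \eqref{E:Kup},
we get
\begin{equation}\label{E:almost}
  \frac{\|\eta\|^2}{32\sigma^2}\,\leq\,ds^2_F(p;\xi)\,\leq\,512\sigma^4Q.
\end{equation}
It remains to compare $\|\eta\|^2$ with $Q$. At $x=\rho/\sigma$, the inequalities
\eqref{E:good} and \eqref{E:tangent} give $t/2\geq t-m\log\sigma$. Hence
$t\leq2m\log\sigma\leq\sigma m$, and so
\[
  \frac{|z|}{m\rho}\,\leq\,\frac{1}{2\sigma m}\,\leq\,\frac{1}{2t}.
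\]
By \eqref{E:deriv}, it follows that $|\xi_1|/\rho\leq|\eta_1|+|\eta_2|$ and
$|\xi_2|/t=2|\eta_2|$. Thus $Q\leq6\|\eta\|^2$, and \eqref{E:almost} yields
\eqref{E:metric}. \hfill$\Box$

\end{document}
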